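\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{A Short Proof of the Li--Mu Theorem on\\ Invariant Bilinear Forms on Modular Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Li and Mu that the invariant bilinear forms on an $\CH$-module vertex algebra $V$ are symmetric and are parametrized by the dual of $V_0/(L_1^+V)_0$. We first show, by comparing degrees of polynomials, that a two-point function attached to such a functional has no pole. We then deduce both invariance and symmetry from the resulting identity. No contragredient modules and no congruences for binomial coefficients are needed. The proof works over any commutative ring, and the lower bound on the grading can be weakened to a local finiteness condition.
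\end{abstract}

\section{Introduction}

For vertex operator algebras in characteristic zero, the theory of invariant bilinear forms rests on two results. Frenkel, Huang and Lepowsky \cite{FHL} showed that such forms are symmetric, and Li \cite{L} showed that they correspond to the linear functionals on $V_0/L_1V_1$. Scheithauer \cite{S} and Roitman \cite{R} later relaxed the hypotheses on the grading.

In characteristic $p$, the action of $\mathfrak{sl}_2$ has to be replaced by an action of the algebra $\CH$ of divided powers. Li and Mu \cite{LM} introduced $\CH$-module vertex algebras for this purpose. Their main theorem \cite[Theorem 4.10]{LM} identifies the invariant bilinear forms on such an algebra $V$, all of which are symmetric, with the linear functionals on
\begin{equation*}
V_0/(L_1^+V)_0,\qquad\text{where }\ (L_{\pm1}^+V)_0=\sum_{n\ge1}L_{\pm1}^{(n)}V_{\pm n}.
\end{equation*}
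Their proof takes the contragredient module theorem and the symmetry theorem from \cite{FHL}, makes the contragredient $V'$ a $(V,\CH)$-module, and computes $\Hom_{(V,\CH)}(V,V')$ by means of vacuum-like vectors. It then needs the inclusion
\begin{equation}\label{inclusion}
(L_{-1}^+V)_0\subset(L_1^+V)_0,
\end{equation}
which is obtained by an induction over the powers of $p$, using Lucas' theorem and the lower bound on the grading. The theory has recently been applied in \cite{MZ} and \cite{HZ}. Griffin \cite[Section 3]{G} has carried constructions of \cite{LM} over to general base rings, referring to the original arguments for most proofs.

In this paper, we prove the theorem directly from the axioms. Let $f$ be a functional on $V_0/(L_1^+V)_0$, let $Y^o$ be the opposite vertex operator map, and let $(u,v)_f$ be the constant term of $f(Y^o(u,x)v)$. The proof turns on the identity
\begin{equation}\label{intro-key}
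f(Y^o(u,x)v)=(u,e^{xL_1}v)_f.
\end{equation}
For homogeneous $u$ and $v$, the left side is a monomial $\mu x^k$. Replacing $v$ by $e^{zL_1}v$, which is a polynomial in $z$, turns it into $\mu(x+z)^k$. Hence $k\ge0$ or $\mu=0$, and \eqref{intro-key} follows. By \eqref{intro-key}, the numerator of a three-point function is a polynomial, and evaluating this polynomial in two ways gives invariance. The case $v=\1$ of \eqref{intro-key} then gives symmetry. No $V$-module other than $V$ occurs, the characteristic plays no role, and the commutation relations between $L_1^{(m)}$ and $L_{-1}^{(n)}$ are never used. The inclusion \eqref{inclusion} is not needed either; it comes out as a corollary.

The closest earlier arguments are those of \cite[Section 2.4]{S} and \cite[Section 3]{R} in characteristic zero. We take from them the plan of defining the form by a constant term and showing that the negative powers of $x$ vanish. Both prove this vanishing by recursions that divide by arbitrary positive integers, and so do not apply in characteristic $p$. They obtain invariance from a Jacobi identity for $Y^o$ and from an anti-involution of the enveloping algebra of $V$, respectively. Our contribution is the division-free proof of \eqref{intro-key} and the short passage from it to the whole theorem. The conjugation formulas and the change of variables in Section 3 go back to \cite[Sections 5.2 and 5.3]{FHL}. In the proof of symmetry, our computation of $(a,\1)_f$ is a generating-function version of one in \cite{R}, and the final step is like that of \cite[Lemma 4.5]{LM}, where negative degrees are excluded. We include proofs of all of these steps.

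Section 2 fixes notation and recalls the duality property of vertex algebras. In Section 3, we define $\CH$-module vertex algebras and rewrite duality in terms of $Y^o$. In Section 4, we prove the theorem.

\section{Basics}

We fix a commutative ring $R$ with identity, over which all maps are linear, and an $R$-module $M$, in which functionals and bilinear forms take their values. The setting of \cite{LM} is $R=M=\BF$, an algebraically closed field of odd characteristic. We write $\BN$ for the set of nonnegative integers. Powers of a binomial are expanded in nonnegative powers of its second summand, and $\delta(x)=\sum_{n\in\BZ}x^n$.

A \emph{vertex algebra} is an $R$-module $V$ with a vector $\1$ and a linear map $v\mapsto Y(v,x)=\sum_{n\in\BZ}v_nx^{-n-1}$ from $V$ to $\Hom(V,V((x)))$, such that $Y(\1,x)=1$, $Y(v,x)\1\in v+xV[[x]]$, and
\begin{multline}\label{jacobi}
w^{-1}\delta\Bigl(\frac{y-x}{w}\Bigr)Y(b,y)Y(c,x)-w^{-1}\delta\Bigl(\frac{x-y}{-w}\Bigr)Y(c,x)Y(b,y)\\
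=y^{-1}\delta\Bigl(\frac{x+w}{y}\Bigr)Y(Y(b,w)c,x)
\end{multline}
for $v,b,c\in V$. The delta function on the right equals $x^{-1}\delta((y-w)/x)$, and it is the difference of the two on the left. These elementary identities hold over $\BZ$ (see \cite[Section 2.3]{LL}).

A vertex algebra $V=\bigoplus_{n\in\BZ}V_n$ is \emph{$\BZ$-graded} if $\1\in V_0$ and $u_rV_n\subset V_{m+n-r-1}$ for $u\in V_m$. If $t^{\deg}$ denotes multiplication by $t^n$ on $V_n$, the latter condition reads
\begin{equation}\label{scaling}
t^{\deg}Y(u,x)=Y(t^{\deg}u,tx)\,t^{\deg}.
\end{equation}
\emph{A linear map $f:V_0\to M$ will always be extended to $V$ by setting $f(V_n)=0$ for $n\ne0$.}

The following is the usual duality property (cf.\ \cite{FHL,LL}):

\begin{lemma}\label{duality}
Let $V$ be a $\BZ$-graded vertex algebra, let $f:V_0\to M$ be linear, and let $b,c,v\in V$. Choose $N\in\BN$ with $b_nc=0$ for $n\ge N$. Then there is a Laurent polynomial $Q_{b,c}$ such that
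\begin{align}
Q_{b,c}(y,x)&=(y-x)^Nf(Y(c,x)Y(b,y)v)=(y-x)^Nf(Y(b,y)Y(c,x)v),\label{Q1}\\
Q_{b,c}(x+w,x)&=w^Nf(Y(Y(b,w)c,x)v).\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
Multiply \eqref{jacobi} by $w^N$, apply it to $v$, and apply $f$. On the left, the delta functions turn $w^N$ into $(y-x)^N$. The right side has no negative powers of $w$, so the coefficient of $w^{-1}$ shows that the two series in \eqref{Q1} agree. Call their common value $Q_{b,c}(y,x)$. Its exponents of $x$ and of $y$ are bounded below, and by the grading only finitely many total degrees occur. Hence it is a Laurent polynomial. The left side of our identity is now $y^{-1}\delta((x+w)/y)\,Q_{b,c}(y,x)$, and the coefficient of $y^{-1}$ gives \eqref{Q2}.
\end{proof}

\section{$\CH$-module vertex algebras and opposite vertex operators}

Let $L_{-1},L_0,L_1$ be a basis of $\mathfrak{sl}_2(\mathbb{C})$ with $[L_1,L_{-1}]=2L_0$ and $[L_0,L_{\pm1}]=\mp L_{\pm1}$. Kostant's integral form $U_\BZ$ is the subring of $U(\mathfrak{sl}_2(\mathbb{C}))$ generated by
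\begin{equation*}
L_{\pm1}^{(n)}=\frac{L_{\pm1}^n}{n!},\qquad L_0^{(n)}=\binom{-2L_0}{n}\qquad(n\in\BN).
\end{equation*}
Set $\CH=R\otimes_\BZ U_\BZ$. Let $\theta$ be the anti-automorphism of $\CH$ that exchanges $L_1^{(n)}$ with $L_{-1}^{(n)}$ and fixes $L_0^{(n)}$. Write $e^{xL_{\pm1}}=\sum_{n\ge0}x^nL_{\pm1}^{(n)}$, so that $e^{xL_1}e^{zL_1}=e^{(x+z)L_1}$.

\begin{definition}\label{def-H}
An \emph{$\CH$-module vertex algebra} is a $\BZ$-graded vertex algebra $V$ with an action of $\CH$ such that
\begin{equation*}
L_{\pm1}^{(n)}V_m\subset V_{m\mp n},\qquad L_0^{(n)}|_{V_m}=\binom{-2m}{n},\qquad e^{xL_{-1}}v=Y(v,x)\1,\qquad e^{xL_1}\1=\1,
\end{equation*}
and such that, for all $v\in V$,
\begin{gather}
e^{zL_1}v\in V[z],\label{finite}\\
e^{zL_1}Y(v,x)e^{-zL_1}=Y\bigl(e^{z(1-zx)L_1}(1-zx)^{-2\deg}v,\ x/(1-zx)\bigr).\label{conj}
\end{gather}
\end{definition}

This is \cite[Definition 3.7]{LM}, except that the condition ``$V_n=0$ for $n\ll0$'' imposed there has been replaced by its consequence \eqref{finite}. When applied to a vector, both sides of \eqref{conj} lie in $V[z]((x))$, which justifies the substitutions made below.

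For the rest of the paper, $V$ is an $\CH$-module vertex algebra. Set
\begin{equation*}
S(x)=e^{xL_1}(-x^{-2})^{\deg},\qquad Y^o(a,x)=Y(S(x)a,x^{-1}).
\end{equation*}
By \eqref{finite}, $S(x)a$ is a Laurent polynomial in $x$ for every $a\in V$.

\begin{lemma}\label{formulas}
For $a\in V$, we have
\begin{align}
Y^o(S(x)a,x^{-1})&=Y(a,x),\label{F1}\\
e^{-zL_1}Y^o(a,x)e^{zL_1}&=Y^o(a,x+z),\label{F2}\\
S(x)Y(a,z)&=Y\bigl(S(x+z)a,\ (x+z)^{-1}-x^{-1}\bigr)S(x).\label{F3}
\end{align}
\end{lemma}

\begin{proof}
Since $L_1^{(n)}$ lowers degrees by $n$, we have $s^{\deg}e^{xL_1}=e^{(x/s)L_1}s^{\deg}$. Hence $S(x^{-1})S(x)=e^{x^{-1}L_1}e^{-x^{-1}L_1}=1$, which gives \eqref{F1}.

Put $t=1+z/x$, so that $xt=x+z$. By \eqref{conj} with $(-z,x^{-1})$ in place of $(z,x)$, the left side of \eqref{F2} equals $Y(e^{-ztL_1}t^{-2\deg}S(x)a,(x+z)^{-1})$. This is the right side, because
\begin{equation*}
e^{-ztL_1}t^{-2\deg}S(x)=e^{(xt-z)tL_1}\bigl(-(xt)^{-2}\bigr)^{\deg}=S(x+z).
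\end{equation*}
Finally, \eqref{scaling} and \eqref{conj}, with $(x,-zx^{-2})$ in place of $(z,x)$, give
\begin{align*}
S(x)Y(a,z)&=e^{xL_1}Y\bigl((-x^{-2})^{\deg}a,-zx^{-2}\bigr)(-x^{-2})^{\deg}\\
&=Y\bigl(e^{xtL_1}(-(xt)^{-2})^{\deg}a,\ -z/(x^2t)\bigr)S(x),
\end{align*}
which is \eqref{F3}.
\end{proof}

Inverting the variables in Lemma \ref{duality}, we get:

\begin{lemma}\label{op-duality}
Let $f:V_0\to M$ be linear and let $a,u,v\in V$. Then there are $N\in\BN$ and a Laurent polynomial $P$ such that
\begin{align}
P(y,x)&=(y-x)^Nf(Y^o(u,x)Y^o(a,y)v)=(y-x)^Nf(Y^o(a,y)Y^o(u,x)v),\label{P1}\\
P(x+z,x)&=z^Nf(Y^o(Y(a,z)u,x)v).\label{P2}
\end{align}
\end{lemma}

\begin{proof}
Write $S(y)a=\sum_i y^i\,b^{(i)}$ and $S(x)u=\sum_j x^j\,c^{(j)}$ as finite sums with $b^{(i)},c^{(j)}\in V$. Apply Lemma \ref{duality} to all pairs $b^{(i)},c^{(j)}$ with a common $N$, and set
\begin{equation*}
P(y,x)=(-xy)^N\sum_{i,j}y^ix^j\,Q_{b^{(i)},c^{(j)}}(y^{-1},x^{-1}).
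\end{equation*}
Since $-xy(y^{-1}-x^{-1})=y-x$, we obtain \eqref{P1} from \eqref{Q1}. Now put $w=(x+z)^{-1}-x^{-1}$. Then $-x(x+z)w=z$, so $w$ is $z$ times a unit of $R[x,x^{-1}][[z]]$. We may therefore use \eqref{Q2} with this $w$ and with $x^{-1}$ in place of $x$, which yields
\begin{equation*}
P(x+z,x)=z^Nf\bigl(Y(Y(S(x+z)a,w)S(x)u,\,x^{-1})v\bigr).
\end{equation*}
By \eqref{F3}, this is \eqref{P2}.
\end{proof}

\section{Invariant bilinear forms}

In this section, we construct a form from each functional on $V_0/(L_1^+V)_0$ and show that these are exactly the invariant forms. We use the notion of invariance of \cite[Definition 4.1]{LM}.

\begin{definition}
A bilinear form $(\cdot,\cdot):V\times V\to M$ is \emph{invariant} if, for $a,u,v\in V$ and $h\in\CH$,
\begin{align}
(Y(a,z)u,v)&=(u,Y^o(a,z)v),\label{invY}\\
(hu,v)&=(u,\theta(h)v).\label{invH}
\end{align}
\end{definition}

Let $f:V_0\to M$ be a linear map that vanishes on $(L_1^+V)_0$. Equivalently, $f(e^{zL_1}v)=f(v)$ for all $v\in V$. Define
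\begin{equation*}
(u,v)_f=\text{the coefficient of $x^0$ in }f(Y^o(u,x)v).
\end{equation*}
Since $Y^o(\1,x)=1$, we have $(\1,v)_f=f(v)$. The key step is the following:

\begin{lemma}\label{key}
We have $(V_m,V_n)_f=0$ for $m\ne n$, and
\begin{equation}\label{two-point}
f(Y^o(u,x)v)=(u,e^{xL_1}v)_f\qquad\text{for }u,v\in V.
\end{equation}
In particular, $f(Y^o(u,x)v)$ is a polynomial in $x$.
\end{lemma}

\begin{proof}
Let $u\in V_m$ and $v\in V_n$. We have $S(x)u=(-1)^m\sum_kx^{k-2m}L_1^{(k)}u$, and by the grading $f(Y(L_1^{(k)}u,x^{-1})v)\in Mx^{m-k+n}$. Thus $f(Y^o(u,x)v)=\mu x^{n-m}$ for some $\mu\in M$, which proves the first assertion. Applying \eqref{F2} to $v$ and using $f\circ e^{-zL_1}=f$, we get
\begin{equation}\label{shift}
f(Y^o(u,x)e^{zL_1}v)=\mu\,(x+z)^{n-m}.
\end{equation}
By \eqref{finite}, the left side is a polynomial $q(z)$ with coefficients in $M[x,x^{-1}]$. If $n<m$, then $(x+z)^{m-n}q(z)=\mu$, where $(x+z)^{m-n}$ is monic of positive degree in $z$. This forces $q=0$ and $\mu=0$. So in every case the right side of \eqref{shift} is a polynomial in $x$ and $z$. Taking the coefficient of $x^0$ gives $(u,e^{zL_1}v)_f=\mu z^{n-m}=f(Y^o(u,z)v)$.
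\end{proof}

\begin{proposition}\label{existence}
The form $(\cdot,\cdot)_f$ is invariant and symmetric.
\end{proposition}

\begin{proof}
Let $a,u,v\in V$, and take $N$ and $P$ from Lemma \ref{op-duality}. By Lemma \ref{key}, the first expression for $P(y,x)$ in \eqref{P1} has no negative powers of $x$, and the second has no negative powers of $y$. Hence $P$ is a polynomial. Setting $x=0$ in \eqref{P2} and in \eqref{P1}, we obtain
\begin{equation*}
z^N(Y(a,z)u,v)_f=P(z,0)=z^N(u,Y^o(a,z)v)_f.
\end{equation*}
This proves \eqref{invY}.

Next, \eqref{F1}, \eqref{two-point} and $e^{xL_1}\1=\1$ give
\begin{equation}\label{one-point}
f(e^{xL_{-1}}a)=f\bigl(Y^o(S(x)a,x^{-1})\1\bigr)=(S(x)a,\1)_f.
\end{equation}
For $a\in V_0$ we have $S(x)a=e^{xL_1}a$, and the constant terms give $f(a)=(a,\1)_f$. This equality holds for all $a\in V$, as both sides vanish on $V_n$ for $n\ne0$. Using \eqref{F1}, \eqref{invY}, this equality and \eqref{two-point} in turn, we find
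\begin{align*}
(v,e^{xL_{-1}}u)_f&=\bigl(v,Y^o(S(x)u,x^{-1})\1\bigr)_f=\bigl(Y(S(x)u,x^{-1})v,\1\bigr)_f\\
&=f(Y^o(u,x)v)=(u,e^{xL_1}v)_f.
\end{align*}
The constant term says that the form is symmetric. The other coefficients then give \eqref{invH} for $h=L_{\pm1}^{(n)}$. For $h=L_0^{(n)}$, \eqref{invH} holds because distinct $V_m$ are orthogonal. Since these elements generate $\CH$ and $\theta$ is an anti-automorphism, \eqref{invH} holds for all $h$.
\end{proof}

We now arrive at the main theorem. The case $R=M=\BF$ contains \cite[Theorem 4.10]{LM}.

\begin{theorem}\label{main}
Let $V$ be an $\CH$-module vertex algebra over $R$. Then $f\mapsto(\cdot,\cdot)_f$ is a linear isomorphism from $\Hom_R(V_0/(L_1^+V)_0,M)$ onto the module of $M$-valued invariant bilinear forms on $V$. All these forms are symmetric.
\end{theorem}

\begin{proof}
By Proposition \ref{existence}, each $(\cdot,\cdot)_f$ is invariant and symmetric. The map is linear, and it is injective because $(\1,v)_f=f(v)$.

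Conversely, let $(\cdot,\cdot)$ be any invariant form, and put $f(v)=(\1,v)$ for $v\in V$. For $n\ge1$ we have $L_{-1}^{(n)}\1=L_0^{(n)}\1=0$, so \eqref{invH} gives $f(L_1^{(n)}v)=f(L_0^{(n)}v)=0$. For $v\in V_m$, the relations for $L_0^{(n)}$ say that $(1+z)^{-2m}f(v)=f(v)$, or equivalently $(1+z)^{2|m|}f(v)=f(v)$. If $m\ne0$, the coefficient of $z^{2|m|}$ gives $f(v)=0$. Thus $f$ is the extension by zero of a map on $V_0$ that vanishes on $(L_1^+V)_0$. Finally, \eqref{invY} gives $(Y(u,x)\1,v)=f(Y^o(u,x)v)$, and the constant terms give $(u,v)=(u,v)_f$.
\end{proof}

As a consequence, we recover \cite[Lemma 4.9]{LM}:

\begin{corollary}
For every $\CH$-module vertex algebra $V$, we have $(L_{-1}^+V)_0\subset(L_1^+V)_0$.
\end{corollary}

\begin{proof}
Take $M=V_0/(L_1^+V)_0$ and let $f$ be the quotient map. If $a\in V_{-n}$ with $n\ge1$, then all coefficients of $S(x)a$ have negative degree. So the right side of \eqref{one-point} vanishes, and $f(L_{-1}^{(n)}a)=0$.
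\end{proof}

\end{document}
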